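\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\title{\scshape On the packing of rooted dicuts\\ in infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the {\sl infinite Lucchesi--Younger conjecture} of Heuer for all digraphs in which finitely many vertices reach all the others. In an arbitrary digraph, we prove its nested form for the dicuts directed away from any given vertex. The full conjecture remains open.

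Both results rest on an infinite version of the optimum arborescence theorem of Bock and Fulkerson.

We also disprove a conjecture of Gollin and Heuer on hypergraphs, which would have implied the infinite Lucchesi--Younger conjecture.
\end{abstract}

\section{Introduction}

A \emph{dicut} of a weakly connected digraph is the set $\delta(X)$ of edges entering a non-empty proper set $X$ of vertices which no edge leaves. Lucchesi and Younger~\cite{LY} proved that {\sl in a finite weakly connected digraph, the maximum number of disjoint dicuts equals the minimum number of edges meeting every dicut}.

In infinite graphs an equality of cardinals says little. The theorems of K\H{o}nig and Menger have therefore been extended in a structural form, which asks for a packing and a cover made of exactly one element from each member of the packing~\cite{AhKonig,AB}.

Here we look at the corresponding statement for dicuts. Let $\D$ be a set of finite dicuts. An \emph{optimal pair} for $\D$ consists of a set $\B\subseteq\D$ of disjoint dicuts and a set $F$, made of exactly one edge from each member of $\B$, which meets every member of $\D$. The pair is \emph{nested} if, for any two members of $\B$, a side of one is contained in a side of the other. The following conjecture is due to Heuer and appears in~\cite{GH}, together with its strengthening to nested pairs.

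\begin{con}\label{con:LY}\emph{[The infinite Lucchesi--Younger conjecture]}\\
In every weakly connected digraph, the set of all finite dicuts has an optimal pair.
\end{con}

Gollin and Heuer~\cite{GH} reduced both forms to countable digraphs. They proved them when some finite set meets all finite dicuts, when every edge lies in only finitely many minimal finite dicuts, when all minimal dicuts are finite, and when the digraph is rayless. These proofs lift the finite theorem by compactness.

Compactness can fail even if one vertex reaches all the others. Take a directed ray $x_0x_1x_2\dots$, a sink $z$ with an edge from every $x_i$, and for each $i\ge1$ a sink $y_i$ with edges from $x_{i-1}$ and $x_i$. Identify $z$ with all $x_i$ and $y_i$ with $i>n$. In the resulting finite digraph, $\{x_0z,x_1y_1,\dots,x_ny_n\}$ belongs to an optimal pair. The limit of these sets belongs to none. Indeed, such a pair would have to use every $\delta(\{y_i\})$, and each finite dicut through $x_0z$ meets one of these.

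\subsection{Our results}

A dicut $\delta(X)$ is \emph{$r$-rooted} if the vertex $r$ is not in $X$. Gollin and Heuer~\cite[Section~2.2]{GH} ask which classes of dicuts have nested optimal pairs. Our main result shows that the rooted ones always do, in digraphs of any cardinality.

\begin{thm}\label{thm:rooted}
For every vertex $r$ of a weakly connected digraph, the set of finite $r$-rooted dicuts has a nested optimal pair.
\end{thm}

\begin{cor}\label{cor:LY}
Let $D$ be a weakly connected digraph with a finite set $R$ of vertices from which every vertex can be reached by a directed path. Then Conjecture~\ref{con:LY} holds for $D$. If $|R|=1$, then the optimal pair can be chosen nested.
\end{cor}

\noindent
By symmetry, the same is true if $R$ can be reached from every vertex. Nothing is assumed about degrees, ends or the number of dicuts through an edge.

We derive Theorem~\ref{thm:rooted} from a statement about cuts that need not be directed. For any vertex set $X$, write $\delta(X)$ for the set of edges entering $X$. Let $D=(V,E)$ be a digraph in which $r$ reaches every vertex. A family $\L$ of non-empty subsets of $V-r$ is \emph{admissible} if $\delta(X)$ is finite for all $X\in\L$, and $\L$ is closed under finite unions and non-empty finite intersections. An edge set \emph{covers} $X$ if it meets $\delta(X)$. A family is \emph{laminar} if any two of its members are disjoint or comparable.

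\begin{thm}\label{thm:fulkerson}\emph{[The infinite optimum arborescence theorem]}\\
Let $D$ be a countable digraph in which $r$ reaches every vertex, let $\L$ be admissible, and let $c\colon E\to\N$. Then there are a set $F\subseteq E$ covering every member of $\L$ and a function $y\colon\L\to\N$ with laminar support such that
\begin{enumerate}[(i)]
\item $\sum_{X:\,e\in\delta(X)}y(X)\le c(e)$ for every edge $e$, with equality if $e\in F$;
\item $|F\cap\delta(X)|=1$ whenever $y(X)>0$.
\end{enumerate}
\end{thm}

\noindent
For finite $D$ and the family of all non-empty subsets of $V-r$, this is the theorem of Bock~\cite{Bock} and Fulkerson~\cite{Fulkerson}. For general families in finite digraphs it follows from Frank's work on kernel systems~\cite{Frank}.

Our strategy has a loose parallel in the paper of Aigner-Horev, Carmesin and Fr\"ohlich~\cite{ACF} on infinite matroid intersection. They show that when a finitary condition is paired with a cofinitary one, the primal object can be chosen extremal and the dual one read off by reachability. They also show that a finite defect does no harm. An optimal pair combines conditions of the same two kinds: $F$ has at most one edge in each of some disjoint sets, and $F$ meets each of some finite sets. We obtain the edges of $F$ by Zorn's lemma, the cuts from closures, and Corollary~\ref{cor:LY} by a finite-defect argument. We use no theorem of~\cite{ACF}.

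Our closures are those of the greedy algorithm for arborescences~\cite{Edmonds,Fulkerson}, and $F$ is thinned out by the usual reverse deletion. That algorithm starts from minimal sets, which need not exist. We replace the missing start by a transfinite elimination of candidates, followed by a choice from the top down. This pattern is familiar from open games; see also~\cite{RRM} for tree-like systems of equations. The new step is Proposition~\ref{pro:good}, which shows that some candidate survives even though our cuts may cross.

Gollin and Heuer also proposed a route to Conjecture~\ref{con:LY} through hypergraphs. A hypergraph has the \emph{K\H{o}nig property} if it has a matching and a vertex cover made of exactly one vertex from each edge of that matching. They conjectured~\cite[Conjecture~6.3]{GH} that a hypergraph with finite edges has this property whenever every finite set of its edges lies in a finite set of edges that has it. We show that this is false.

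\begin{thm}\label{thm:hyper}
There is a countable hypergraph with finite edges and without the K\H{o}nig property, in which every finite set of edges lies in a finite set of edges with the K\H{o}nig property.
\end{thm}

Section~\ref{sec:pre} sets up the greedy algorithm and states the case $c\equiv1$ of Theorem~\ref{thm:fulkerson}. In Section~\ref{sec:dicuts} we deduce Theorems~\ref{thm:rooted} and~\ref{thm:fulkerson} and Corollary~\ref{cor:LY} from this case, which we prove in Section~\ref{sec:main}. Section~\ref{sec:hyper} contains the proof of Theorem~\ref{thm:hyper}.

\section{Preliminaries}\label{sec:pre}

Digraphs may have parallel edges, and $0\in\N$. For an edge set $S$ and a vertex set $X$, we write $S[X]$ for the set of edges of $S$ with head in $X$. We often use that an edge entering $X\cup Y$ or $X\cap Y$ enters $X$ or $Y$.

The core of the paper is the following statement.

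\begin{thm}\label{thm:unit}
Let $D$ be a countable digraph in which $r$ reaches every vertex, and let $\L$ be admissible. Then there are a laminar family $\X\subseteq\L$ whose cuts $\delta(Z)$, $Z\in\X$, are disjoint, and a set $F$, made of exactly one edge from each of these cuts, which covers every member of $\L$.
\end{thm}

For the rest of this section, and in Section~\ref{sec:main}, fix $D=(V,E)$, $r$ and $\L$ as in this theorem. By attaching a directed ray to $r$ we may assume that $V$ is infinite. Enumerate $V$ as $v_0=r,v_1,v_2,\dots$ so that each $v_n$ with $n\ge1$ is the head of an edge $e_n$ with tail in $V_{n-1}$, where $V_n=\{v_0,\dots,v_n\}$. The \emph{level} of a non-empty set $X\subseteq V-r$ is the least $n$ with $v_n\in X$. Thus $e_n$ enters every set of level $n$.

An \emph{$m$-seed} is an edge set $S$ which has no head in $V_m$ and covers every member of $\L$ of level greater than $m$. We regard $m$ as part of the seed. Starting from $S_m=S$, the greedy algorithm defines the following for $n=m,m-1,\dots,1$.
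\begin{itemize}
\item The \emph{hulls} of level $n$ are the members of $\L$ of level $n$ not covered by $S_n$.
\item The \emph{core} $K_n$ is the intersection of these hulls, or $\emptyset$ if there are none.
\item $S_{n-1}=S_n\cup\delta(K_n)$.
\end{itemize}
If there is a hull of level $n$, then $K_n$ has level $n$, and $e_n\in\delta(K_n)$ enters every such hull. Hence each $S_n$ is an $n$-seed. A core need not belong to $\L$, and its cut may be infinite.

\begin{lem}\label{lem:core}
Suppose that $K_n\ne\emptyset$, and let $Y\in\L$.
\begin{enumerate}[(i)]
\item Every finite vertex set disjoint from $K_n$ is disjoint from some hull of level $n$.
\item If $Y$ meets a hull $X$ of level $n$ and is not covered by $S_n[X]$, then $X\cap Y$ is a hull of level $n$. In particular, $K_n\subseteq Y$.
\item If $Y$ meets $K_n$ and is not covered by $S_n[K_n]$, then $K_n\subseteq Y$.
\item If $n<l\le m$ and $K_l$ meets $K_n$, then $K_l\subseteq K_n$.
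\end{enumerate}
\end{lem}

\begin{proof}
The hulls of level $n$ are closed under finite intersections, which gives (i). In (ii), the set $X\cap Y\in\L$ is not covered by the $n$-seed $S_n$, so its level is at most $n$. Being a subset of $X$, it has level exactly $n$. For (iii), apply (ii) to a hull that contains no head of an edge of $\delta(Y)$ outside $K_n$. For (iv), note that no hull of level $n$ is covered by $S_l\subseteq S_n$. By (ii) at level $l$, each of them contains $K_l$.
\end{proof}

A \emph{block} is a pair $(S,X)$, where $S$ is a seed and $X$ is one of its hulls. If $X$ has level $n$, then the \emph{yield} of the block is
\[S_{n-1}[X]=S_n[X]\cup\delta(K_n).\]

\section{From admissible families to dicuts}\label{sec:dicuts}

In this section we assume Theorem~\ref{thm:unit} and derive its consequences. To pass to uncountable digraphs we need the following fact, in which a \emph{$2$-block} is a maximal connected subgraph without a cutvertex.

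\begin{lem}\label{lem:countable}\emph{\cite[Section 2.3]{GH}}\\
If any two vertices of a multigraph are separated by a finite cut, then each of its $2$-blocks is countable.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}.]
Suppose first that the digraph $D$ is countable. The sets $X\not\ni r$ that define finite dicuts are closed under finite unions and non-empty finite intersections. Add a reversed copy of every edge. Now $r$ reaches every vertex, and no new edge enters any of these sets. So they form an admissible family, and Theorem~\ref{thm:unit} gives a nested optimal pair.

In general, identify any two vertices that no finite $r$-rooted dicut separates, and delete loops. This does not change the finite $r$-rooted dicuts. By Lemma~\ref{lem:countable} we may thus assume that every $2$-block $H$ is countable. For a vertex $v$, let $p_H(v)$ be the vertex at which the undirected paths from $v$ first meet $H$. Choose a nested optimal pair $(\B_H,F_H)$ for the finite $p_H(r)$-rooted dicuts of $H$. We claim that the unions $\B$ and $F$ of these sets form the required pair.

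If $Z\subseteq V(H)$ defines a member of $\B_H$, then $p_H^{-1}(Z)$ defines the same edge set as an $r$-rooted dicut of $D$. The members of one $\B_H$ remain nested in $D$. For distinct $2$-blocks $H$ and $H'$, the map $p_H$ has a constant value $a$ on $H'$, and $p_{H'}$ is constant on the set of vertices $v$ with $p_H(v)\neq a$. Hence the members of $\B_H$ are nested with those of $\B_{H'}$.

Finally, let $\delta(X)$ be a finite $r$-rooted dicut of $D$. Let $H$ contain the last edge of a shortest undirected path from $r$ to $X$. Then $p_H(r)\notin X$, so $X\cap V(H)$ defines a finite $p_H(r)$-rooted dicut of $H$. This dicut is contained in $\delta(X)$ and meets $F_H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LY}.]
If $R=\{r\}$, then every dicut is $r$-rooted, and Theorem~\ref{thm:rooted} applies.

In general, let $N$ be the edge set of a finite weakly connected subdigraph containing $R$. The dicuts of $D/N$ are the dicuts of $D$ disjoint from $N$. By the first case, the finite ones have an optimal pair $(\B_0,F_0)$. Consider the sets $\B$ of disjoint finite dicuts of $D$ for which $\B\triangle\B_0$ is finite. Each member of $\B\setminus\B_0$ contains an edge of $N$, or the edge of $F_0$ in some member of $\B_0\setminus\B$. Hence
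\[|\B\setminus\B_0|-|\B_0\setminus\B|\le|N|,\]
and we may choose $\B$ so that the left-hand side is maximum.

Given finitely many finite dicuts, let $E'$ consist of their edges and the edges of all members of $\B$ that meet them. Contracting all other edges leaves a finite digraph, whose dicuts are the dicuts of $D$ contained in $E'$. The members of $\B$ that meet $E'$ lie in $E'$. By the choice of $\B$, they form a maximum set of disjoint dicuts of this finite digraph. By the Lucchesi--Younger theorem, we can choose one edge from each of them so as to meet all the given dicuts. As the members of $\B$ are finite, compactness yields a choice of one edge from each member of $\B$ that meets every finite dicut of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fulkerson}.]
Put the edges of cost $0$ into $F$, and delete from $\L$ the sets they cover. Subdivide each other edge $e$ into a directed path $P_e$ with $c(e)$ edges. Let $\L'$ consist of the sets $X'$ such that $X'\cap V\in\L$, the cut $\delta(X')$ is finite, and $X'$ contains the out-neighbour of each of its subdividing vertices. This family is admissible, so Theorem~\ref{thm:unit} gives $\X'$ and $F'$. Add to $F$ every $e$ with $E(P_e)\subseteq F'$, and let $y(X)$ count the sets $Z\in\X'$ with $Z\cap V=X$. The support of $y$ is laminar.

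The set $F$ covers each $X\in\L$. Otherwise we could choose an edge of $P_e$ outside $F'$ for each $e\in\delta(X)$, and these edges would form the cut of a member of $\L'$.

If $Z\in\X'$ and $e$ enters $Z\cap V$, then an edge of $P_e$ enters $Z$. This gives the inequality in (i). It also shows that exactly one edge $e\in F$ enters $Z\cap V$, and that the unique edge of $F'$ entering $Z$ lies on $P_e$. So (ii) holds. For $e\in F$ with $c(e)>0$, the $c(e)$ edges of $P_e$ therefore enter $c(e)$ distinct sets $Z\in\X'$, and $e$ enters $Z\cap V$ for each of them. This gives equality in (i).
\end{proof}

\section{From the greedy algorithm to admissible families}\label{sec:main}

In this section we prove Theorem~\ref{thm:unit}. A seed is only an assumption about which edges the cuts of high level will use. We first single out the seeds for which this assumption can be justified by other seeds.

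By recursion on the ordinal $\alpha$, call an $n$-seed $T$ \emph{$\alpha$-good} if the following holds for every $\beta<\alpha$. Whenever $\Y\subseteq\L$ is closed under finite unions, $T$ covers every member of $\Y$, and $N$ is a finite edge set disjoint from $T$, there is a family of blocks $(S^i,X^i)$ with $\beta$-good seeds $S^i$ such that
\begin{enumerate}[(G1)]
\item the sets $X^i$ are disjoint from each other and from $V_n$;
\item the union of the yields covers every member of $\Y$; and
\item no yield meets $N$.
\end{enumerate}
Clearly, an $\alpha$-good seed is $\beta$-good for all $\beta<\alpha$.

\begin{pro}\label{pro:good}
For every ordinal $\alpha$ and every $n\in\N$ there is an $\alpha$-good $n$-seed.
\end{pro}

We defer the proof and first show how this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:unit}.]
The set of $\alpha$-good seeds decreases with $\alpha$. So there is an ordinal $\gamma$ for which every $\gamma$-good seed is $(\gamma+1)$-good. Call the $\gamma$-good seeds \emph{good}. For a good seed, then, the blocks in (G1--3) can be chosen with good seeds.

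A \emph{task} is a triple $(X,S,k)$ in which $S$ is a good $m$-seed, $0\le k\le m$, and $X\in\L\cup\{V\}$ is not covered by $S_{\min(k+1,m)}$. Its \emph{yield} is $S_k[X]$.

We build $\X$ and $F$ in steps. At all times, $\X\subseteq\L$ is finite and laminar with disjoint cuts, and $F$ consists of one edge from each of these cuts. We also keep a family of tasks with pairwise disjoint sets $X$. Writing $O$ for the union of their yields, we maintain the following.
\begin{enumerate}[({A}1)]
\item $F\cup O$ covers every member of $\L$.
\item $O$ covers no member of $\X$.
\end{enumerate}
We start with $\X=F=\emptyset$ and the single task $(V,S,0)$, where $S$ is a good $0$-seed given by Proposition~\ref{pro:good}. A step \emph{advances} one task $(X,S,k)$ in one of two ways.\vspace{\baselineskip}

\noindent\textbf{Advancing a task with $\boldsymbol{k=m}$.}
Let $O'$ be the union of the yields of the other tasks, and put
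\[\Y=\{Y\cap X: Y\in\L\text{ is not covered by }F\cup O'\}.\]
By (A1), each such $Y$ is covered by $S[X]$. So $Y\cap X$ lies in $\L$ and is covered by $S$. Moreover, $\Y$ is closed under finite unions. Let $N$ consist of $\delta(X)$ and of the edges with head in $X$ that enter a member of $\X$. This set is finite, and it is disjoint from $S$ by (A2) and the definition of a task. Choose blocks $(S^i,X^i)$ with good seeds that satisfy (G1--3).

Suppose that $X^i$ meets $X$ and has level $l$. Then $l>m$ by (G1). Also, $X^i\cap X$ is a hull of $S^i$ of level $l$; this follows from (G3) and Lemma~\ref{lem:core}(ii), and is trivial if $X=V$. So $(X^i\cap X,S^i,l-1)$ is a task. Replace $(X,S,k)$ by all these tasks.

Their yields consist of those edges of the yields of the blocks that have their head in $X$. Hence (A2) persists by (G3). If $Y\in\L$ is not covered by $F\cup O'$, then by (G2) one of these edges enters $Y\cap X$. It does not enter $X$, so it enters $Y$. Thus (A1) persists too.\vspace{\baselineskip}

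\noindent\textbf{Advancing a task with $\boldsymbol{k<m}$.}
Replace the task by $(X,S,k+1)$, and let $O'$ be the new union of the yields. Put $K=K_{k+1}$; in this step, all hulls are those of $S$ of level $k+1$. If $K$ is disjoint from $X$, then $O'=O$ and the step is complete.

Otherwise $X$ contains a hull by Lemma~\ref{lem:core}(ii), and $O=O'\cup\delta(K)$. As the members of $\L$ have finite cuts, Zorn's lemma gives a minimal set $J\subseteq\delta(K)$ such that $F\cup O'\cup J$ covers every member of $\L$. We claim that
\begin{equation}\label{eq:one}
|J|\le1.
\end{equation}
By minimality, each $j\in J$ enters some $Y_j\in\L$ which no other edge of $F\cup O'\cup J$ enters, and $j\notin F\cup O'$. The set $Y_j$ meets $K$ and is not covered by $S_{k+1}[X]\subseteq O'$. So $K\subseteq Y_j$ by Lemma~\ref{lem:core}(ii). Suppose that $j,j'\in J$ are distinct. Some edge of $F\cup O'\cup J$ enters $Y_j\cup Y_{j'}$, and it must be $j$ or $j'$, say $j$. Its head lies in $K\subseteq Y_{j'}$, so $j$ enters $Y_{j'}$. This contradiction proves \eqref{eq:one}.

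If $J=\emptyset$, the step is complete. Let $J=\{j\}$. By Lemma~\ref{lem:core}(i) there is a hull $Z\subseteq X$ which avoids the tail of $j$, as well as all heads outside $K$ of edges entering members of $\X$. By (A2) and Lemma~\ref{lem:core}(ii), we may shrink $Z$ to a hull contained in every member of $\X$ that it meets. Add $Z$ to $\X$ and $j$ to $F$.

Then $\X$ is still laminar, and $j$ enters $Z$. An edge entering both $Z$ and an earlier member of $\X$ would have its head in $K$. It would thus lie in $\delta(K)\subseteq O$, contrary to (A2). So the cuts remain disjoint. Condition (A1) persists by the choice of $J$. Condition (A2) persists because $O'[X]=S_{k+1}[X]$ does not cover the hull $Z$.\vspace{\baselineskip}

\noindent\textbf{The order of the steps.}
For $n=1,2,\dots$ in turn, as long as $v_n$ lies in the set of a task with $k<n$, advance that task. A step of the second kind increases $k$. A step of the first kind does not decrease $k$, and it produces only tasks to which the second kind applies. So each $n$ takes finitely many steps.

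After these steps, any task containing $v_n$ has $k\ge n$, and so $v_n$ is never again the head of an edge of $O$. For each $Y\in\L$, the finite set $\delta(Y)$ is therefore eventually disjoint from $O$, and then $F$ covers $Y$ by (A1). The unions over all steps of the families $\X$ and of the sets $F$ are as required.
\end{proof}

It remains to show that good seeds exist. We take a limit of seeds that are good for smaller ordinals, and replace the limit cores that are needed, one at a time, by blocks of those seeds.

\begin{proof}[Proof of Proposition~\ref{pro:good}.]
We use induction on $\alpha$, for all $n$ at once. The set of all edges with head outside $V_n$ is an $n$-seed, and every seed is $0$-good. So let $\alpha>0$.

For each pair $i=(\beta,m)$ with $\beta<\alpha$ and $m>n$, choose a $\beta$-good $m$-seed $S^i$. Denote its cores by $K^i_l$, and put $K^i_l=\emptyset$ for $l>m$. Fix an ultrafilter on the set of these pairs which contains all the sets $\{(\beta',m'):\beta'\ge\beta,\ m'\ge m\}$. The phrase \emph{almost all} refers to this ultrafilter. For $l>n$ put
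\[U_l=\{v: v\in K^i_l\text{ for almost all }i\},\qquad\text{and let}\qquad T=\bigcup_{l>n}\delta(U_l).\]
We show that $T$ is an $\alpha$-good $n$-seed.\vspace{\baselineskip}

\noindent\textbf{Properties of the limit.}
Each $U_l$ is empty or has level $l$. An edge enters $U_l$ if and only if it enters $K^i_l$ for almost all $i$. An edge with head $v_k$ enters no $U_l$ or $K^i_l$ with $l>k$, and for almost all $i$ it is not in $S^i$. Hence, for every finite edge set $A$ and every $p\ge n$,
\begin{equation}\label{eq:limit}
A\cap S^i_p=A\cap\bigcup_{l>p}\delta(U_l)\quad\text{for almost all }i.
\end{equation}
As each $S^i_n$ is an $n$-seed, so is $T$.

Let $Y\in\L$ and $p>n$. We need two further properties.
\begin{enumerate}[(U1)]
\item Suppose that $Y$ meets $U_p$, and that no $\delta(U_l)$ with $l>p$ and $U_l\subseteq U_p$ covers $Y$. Then for almost all $i$, the set $Y$ is not covered by $S^i_p[K^i_p]$ and contains $K^i_p$. In particular, $U_p\subseteq Y$.
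\item If $\delta(U_p)$ covers $Y$, then there is an $l\ge p$ such that $U_l\subseteq U_p\cap Y$ and $\delta(U_l)$ covers $Y$.
\end{enumerate}
To see (U1), suppose that $S^i_p[K^i_p]$ covers $Y$ for almost all $i$. As $\delta(Y)$ is finite, a single edge $e$ witnesses this for almost all $i$. By \eqref{eq:limit}, $e$ enters some $U_l$ with $l>p$. For almost all $i$, the head of $e$ lies in $K^i_l\cap K^i_p$, so that $K^i_l\subseteq K^i_p$ by Lemma~\ref{lem:core}(iv). Thus $U_l\subseteq U_p$, contrary to the assumption. The rest of (U1) follows from Lemma~\ref{lem:core}(iii). To see (U2), take the largest $l\ge p$ such that $U_l\subseteq U_p$ and $\delta(U_l)$ covers $Y$, and apply (U1) to $l$.\vspace{\baselineskip}

\noindent\textbf{The choice of the blocks.}
Let $\beta<\alpha$, and let $\Y$ and $N$ be as in the definition of $\alpha$-goodness for $T$. In steps $p=n+1,n+2,\dots$ we choose at most one block each, keeping (G1) and (G3). At any time, let $W$ be the union of the hulls of the blocks chosen so far, and let $O$ be the union of their yields. Thus $W\in\L\cup\{\emptyset\}$. Call $l>n$ \emph{live} if $U_l$ is non-empty and disjoint from $W$. Note that if $l$ is live and $\emptyset\ne U_{l'}\subseteq U_l$, then $l'$ is live. We ensure that before step $p$,
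\begin{equation}\label{eq:inv}
\text{each $Y\in\Y$ is covered by $O$ or by $\delta(U_l)$ for some live $l\ge p$.}
\end{equation}
This holds initially, since $T$ covers every member of $\Y$. It also gives (G2) in the end, because a given $Y$ is covered by $\delta(U_l)$ for only finitely many $l$.

If \eqref{eq:inv} already holds for $p+1$, do nothing in step $p$. Otherwise some $Y^*\in\Y$ is covered neither by $O$ nor by any $\delta(U_l)$ with $l>p$ live. Then $p$ is live and $\delta(U_p)$ covers $Y^*$. So (U1) applies to $Y^*$ and $p$, and in particular $U_p\subseteq Y^*$. Almost all $i$ have the following properties, where $K=K^i_p$.
\begin{enumerate}[(B1)]
\item $S^i$ is $\beta$-good, and $S^i_n$ is disjoint from $N$.
\item $v_p\in K\subseteq Y^*$, and $S^i_p[K]$ does not cover $Y^*$.
\item $\delta(K)\cap\delta(Y^*)=\delta(U_p)\cap\delta(Y^*)$.
\item $K$ contains no head of an edge of $\delta(W)$.
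\end{enumerate}
Here (B1) uses \eqref{eq:limit}. Property (B4) holds because these finitely many heads lie in $W$, and hence outside $U_p$.

Fix such an $i$. Choose a hull $X$ of $S^i$ of level $p$ which contains no head outside $K$ of an edge of $\delta(Y^*)\cup\delta(W)$. By (B2) and Lemma~\ref{lem:core}(ii), the set $X\cap Y^*$ is again a hull, so we may assume that $X\subseteq Y^*$. Moreover, $X$ is disjoint from $W$. Otherwise (B4) and Lemma~\ref{lem:core}(ii) would give $v_p\in K\subseteq W$, although $p$ is live. We add the block $(S^i,X)$. Its yield lies in $S^i_n$, so (G1) and (G3) persist.\vspace{\baselineskip}

\noindent\textbf{Verification of \eqref{eq:inv} for $\boldsymbol{p+1}$.}
Here $O$ and `live' refer to the time before the new block was added. Let $Y\in\Y$ be covered neither by $O$ nor by the new yield. We need a live $l>p$ such that $\delta(U_l)$ covers $Y$ and $U_l$ is disjoint from $X$.

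Suppose first that $Y$ is disjoint from $X$. By \eqref{eq:inv} and (U2), there is a live $l\ge p$ such that $U_l\subseteq Y$ and $\delta(U_l)$ covers $Y$. Then $U_l$ is disjoint from $X$. Since $v_p\in U_p\cap X$, we have $l>p$.

Suppose next that $Y$ meets $X$. Then $K\subseteq Y$ by Lemma~\ref{lem:core}(ii). The set $Y\cup Y^*$ lies in $\Y$ and is not covered by $O$. By \eqref{eq:inv}, it is entered by an edge $e\in\delta(U_l)$ for some live $l\ge p$.

If $l=p$, then the head of $e$ lies in $U_p\subseteq Y^*$. So $e$ enters $Y^*$, and $e\in\delta(K)$ by (B3). But then $e$ belongs to the new yield and enters $Y$, a contradiction.

Hence $l>p$. By the choice of $Y^*$, the edge $e$ does not enter $Y^*$. So its head is not in $Y^*$, and it enters $Y$. If $U_l$ met $Y^*$, then the choice of $Y^*$ and (U1) would give $U_l\subseteq Y^*$, which is impossible as $U_l$ contains the head of $e$. Thus $U_l$ is disjoint from $Y^*\supseteq X$, as required.
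\end{proof}

Both proofs depend on the union of two members of $\L$ being again in $\L$. For the family of all dicuts this fails, since such a union may be the whole vertex set.

\section{The hypergraph conjecture}\label{sec:hyper}

In this section we prove Theorem~\ref{thm:hyper}. Hypergraphs with finite edges in which every matching can be improved were constructed by Ahlswede and Khachatrian~\cite{AK} and, with edges of size three, by Hollom and Randall Shaw~\cite{HRS}. Our example is in the same spirit, but it also has the K\H{o}nig property locally.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}.]
Take vertices $a_u$ and $b_{uv}$ for $1\le u\le v$, and the edges
\[P_{uv}=\{a_u,b_{uv}\}\qquad\text{and}\qquad W_v=\{b_{1v},\dots,b_{vv}\}.\]
For each $n$, the edges with $v\le n$ have the K\H{o}nig property. This is witnessed by the matching $\{W_1,\dots,W_{n-1},P_{1n},\dots,P_{nn}\}$ and the cover $\{b_{11},\dots,b_{1n},a_2,\dots,a_n\}$.

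Suppose that a matching $M$ and a cover witness the K\H{o}nig property of the whole hypergraph. Then
\begin{equation}\label{eq:swap}
\text{no matching arises from $M$ by replacing $k<\infty$ edges with $k+1$ edges,}
\end{equation}
since the new edges would contain distinct cover vertices, all lying in the removed edges.

Let $I=\{v:W_v\notin M\}$. If $I$ contains two numbers $v<v'$, replace each $P_{uv}\in M$ by $P_{uv'}$ and add $W_v$. This contradicts \eqref{eq:swap}, so $|I|\le1$. As $P_{uv}\in M$ implies $v\in I$, only finitely many vertices $a_u$ are matched. Choose unmatched vertices $a_u\ne a_{u'}$ and a number $v\ge u,u'$ outside $I$. Replacing $W_v$ by $P_{uv}$ and $P_{u'v}$ again contradicts \eqref{eq:swap}.
\end{proof}

The example does not decide the weaker conjecture of~\cite[Section~6]{GH}, derived from a problem of Aharoni~\cite[Problem~6.7]{AhSurvey}, which assumes the K\H{o}nig property for \emph{every} finite set of edges.

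Nor do our results settle Conjecture~\ref{con:LY}. Applying Theorem~\ref{thm:rooted} to a digraph and to its reverse gives two optimal pairs whose edge sets together meet every finite dicut. However, the two packings may share edges. We do not know how to reconcile them even in the following case.

\begin{que}
Does Conjecture~\ref{con:LY} hold for all locally finite digraphs whose underlying graph has only one end?
\end{que}

\begin{thebibliography}{99}

\bibitem{AhKonig} R.~Aharoni, K\"onig's duality theorem for infinite bipartite graphs, \emph{J. London Math. Soc.} 29 (1984), 1--12.

\bibitem{AhSurvey} R.~Aharoni, Infinite matching theory, \emph{Discrete Math.} 95 (1991), 5--22.

\bibitem{AB} R.~Aharoni and E.~Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.

\bibitem{AK} R.~Ahlswede and L.~H.~Khachatrian, A counterexample to Aharoni's strongly maximal matching conjecture, \emph{Discrete Math.} 149 (1996), 289.

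\bibitem{ACF} E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich, On the intersection of infinite matroids, arXiv:1111.0606.

\bibitem{Bock} F.~Bock, An algorithm to construct a minimum directed spanning tree in a directed network, in: \emph{Developments in Operations Research}, Gordon and Breach, 1971, 29--44.

\bibitem{Edmonds} J.~Edmonds, Optimum branchings, \emph{J. Res. Nat. Bur. Standards} 71B (1967), 233--240.

\bibitem{Frank} A.~Frank, Kernel systems of directed graphs, \emph{Acta Sci. Math. (Szeged)} 41 (1979), 63--76.

\bibitem{Fulkerson} D.~R.~Fulkerson, Packing rooted directed cuts in a weighted directed graph, \emph{Math. Programming} 6 (1974), 1--13.

\bibitem{GH} J.~P.~Gollin and K.~Heuer, On the infinite Lucchesi--Younger conjecture I, \emph{J. Graph Theory} 98 (2021), 27--48; arXiv:1909.08373.

\bibitem{HRS} L.~Hollom and B.~Randall Shaw, Counterexamples to conjectures on strong maximality and minimality, \emph{Electron. J. Combin.} 33(2) (2026); arXiv:2511.13709.

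\bibitem{LY} C.~L.~Lucchesi and D.~H.~Younger, A minimax theorem for directed graphs, \emph{J. London Math. Soc.} 17 (1978), 369--374.

\bibitem{RRM} L.~Rabern, B.~Rabern and M.~Macauley, Dangerous reference graphs and semantic paradoxes, \emph{J. Philos. Logic} 42 (2013), 727--765.

\end{thebibliography}

\end{document}
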